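\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GT}{\mathbb{GT}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Interlacing Inequalities and Asymptotics of Jack Unitary Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okounkov and Olshanski computed the limits of normalized Jack polynomials on the torus along Vershik-Kerov sequences of signatures, and Cuenca proved that the convergence persists on a small neighborhood of the torus. We give a short proof of Cuenca's theorem. One summation identity handles a single variable. Combined with interlacing, it also bounds a covariance, and the Cauchy-Schwarz inequality then handles any number of variables. The proof uses no shifted Jack polynomials, contour integrals or product formulas. It gives convergence on the largest possible product of annuli, as Cuenca had predicted.
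\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix $\theta>0$ and let $\GT_N$ be the set of signatures $\lambda=(\lambda_1\geq\dots\geq\lambda_N)\in\Z^N$. Each $\lambda\in\GT_N$ indexes a Jack Laurent polynomial $J_\lambda(x_1,\dots,x_N;\theta)$, where $\theta=1/\alpha$ in the notation of \cite{M}. For $1\leq m\leq N$, the \textit{Jack unitary character} in $m$ variables is
\[
\Phi_\lambda(z_1,\dots,z_m):=\frac{J_\lambda(z_1,\dots,z_m,1^{N-m};\theta)}{J_\lambda(1^N;\theta)}.
\]
It is denoted $J_\lambda(z_1,\dots,z_m;N,\theta)$ in \cite{Cu1}. Our goal is a simple proof of the main asymptotic theorem of that paper, \cite[Thm. 4.2]{Cu1}. We first obtain an identity and two inequalities at finite $N$, and then let $N$ grow.

\subsection{Formulas at finite rank}

Jack polynomials are symmetric and have nonnegative coefficients, so $\Phi_\lambda$ is the generating function of an exchangeable random vector $(X_1,\dots,X_N)\in\Z^N$. Put $(a)_k=\Gamma(a+k)/\Gamma(a)$ for $k\in\Z$; this is a rational function of $a$. Define
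\begin{equation}\label{eq:R}
R_\lambda(u):=\prod_{i=1}^N\frac{(u+\theta(N-i))_{\lambda_i}}{(u+\theta(N-i+1))_{\lambda_i}}.
\end{equation}
We use two kinds of statements about this product.

(A) An identity (Theorem \ref{thm:identity} below):
\[
\E\left[\frac{(u)_{X_1}}{(u+\theta N)_{X_1}}\right]=R_\lambda(u).
\]
If $u=Nv$ and $N$ is large, the ratio on the left is close to $z^{X_1}$ with $z=v/(v+\theta)$. So $\Phi_\lambda(z)$ can be compared with $R_\lambda(u)$ directly, without inverting the transform.

(B) Two inequalities (Corollary \ref{cor:one} and Theorem \ref{thm:two} below): for $u>\max(0,-\lambda_N)$ and $x>0$,
\[
\Phi_\lambda\Big(\frac{u}{u+\theta N}\Big)\leq R_\lambda(u),\qquad
\Phi_\lambda\Big(x,\frac{u+\theta}{u+\theta N}\Big)\leq R_\lambda(u)\,\Phi_\lambda\Big(x\,\frac{u+\theta}{u}\Big).
\]
The first gives compactness. The second implies that $z^{X_1}$ and $z^{X_2}$ have asymptotically nonpositive covariance. For exchangeable variables, this one-sided information forces asymptotic independence.

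\subsection{The limit theorem}

Split $\lambda\in\GT_N$ into the partitions with parts $\lambda_i^+=\max(\lambda_i,0)$ and $\lambda_i^-=\max(-\lambda_{N+1-i},0)$. A prime denotes the conjugate partition. A sequence $\lambda(N)\in\GT_N$, $N\geq1$, is a \textit{Vershik-Kerov (VK) sequence} if the limits
\begin{equation}\label{eq:VK}
\alpha_i^\pm=\lim_{N\to\infty}\frac{\lambda^\pm(N)_i}{N},\qquad
\beta_i^\pm=\lim_{N\to\infty}\frac{\lambda^\pm(N)'_i}{N},\qquad
\delta^\pm=\lim_{N\to\infty}\frac{|\lambda^\pm(N)|}{N}
\end{equation}
exist and are finite for all $i\geq1$. Set $\gamma^\pm=\delta^\pm-\sum_i(\alpha_i^\pm+\beta_i^\pm)$ and
\begin{equation}\label{eq:Psi}
\Psi(z):=e^{\gamma^+(z-1)+\gamma^-(z^{-1}-1)}\prod_{i=1}^\infty
\frac{1+\beta_i^+(z-1)}{(1-\alpha_i^+(z-1)/\theta)^\theta}\,
\frac{1+\beta_i^-(z^{-1}-1)}{(1-\alpha_i^-(z^{-1}-1)/\theta)^\theta},
\end{equation}
with principal values of the powers. With the convention $\theta/0=\infty$, let
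\begin{equation}\label{eq:A}
\A:=\big\{z\in\C\setminus\{0\}:\ |z|<1+\theta/\alpha_1^+,\ \ |z^{-1}|<1+\theta/\alpha_1^-\big\}.
\end{equation}

\begin{thm}[Theorem \ref{thm:main} below]
For every VK sequence and every $m\geq 1$, the functions $\Phi_{\lambda(N)}(z_1,\dots,z_m)$ converge to $\Psi(z_1)\cdots\Psi(z_m)$, uniformly on compact subsets of $\A^m$.
\end{thm}

Cuenca proved this on a small neighborhood of the torus, which shrinks as $m$ grows. The statement on all of $\A^m$ is the one predicted in \cite[Rem. 4.3]{Cu1}.

\subsection{Comments on earlier proofs}

For $\theta=1$ the limit goes back to Vershik and Kerov \cite{VK}, and determinantal proofs appear in \cite{BO,GP,Pe}. We know of two proofs for general $\theta$.

Okounkov and Olshanski \cite{OO98} prove convergence on the torus through the Taylor coefficients at $(1,\dots,1)$. They use shifted Jack polynomials and their top-degree terms \cite{KS}, the multivariate binomial formula \cite{OO97}, the asymptotics of shifted symmetric functions, and the Cauchy identity. Cuenca \cite{Cu1} treats one variable by a saddle-point analysis of contour integrals. To add variables, he derives a Pieri integral formula and shows that its kernel concentrates at a point.

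The proof below needs none of this. Its algebraic input consists of the standard facts from Macdonald's book listed in Section \ref{sec:prelim}, and from the branching rule it takes only the support and the sign of the coefficients. Its analytic input consists of Riemann sums, dominated convergence and Montel's theorem. We do not reprove the Pieri integral formula, which we have no use for, or the converse statement of \cite{OO98}.

Several ingredients are due to others. Identity (A) is not new. It is equivalent to the one-variable binomial formula combined with the generating function \cite[(2.10)]{OO98}, and the contour integrals of \cite{Cu1} invert it. For $\theta=1$ it is the simplest case of a Cauchy-type identity of Borodin and Olshanski \cite[Sec. 5]{BO}. We prove it by the duality argument of \cite{Cu2}, where the idea is attributed to Okounkov. Lemma \ref{lem:contents} is a form of the familiar limit of observables of Young diagrams, cf. \cite{KOO}. Positivity and Montel's theorem are combined in \cite[Sec. 6]{Cu1} as they are here. Passing from a variance bound to independence is the classical argument for propagation of chaos \cite{Sz}. For the continuous analogue of the theorem, concerning Bessel functions, see \cite{AN,BR}; the approach of \cite{AN} is also probabilistic. What we believe to be new are the inequalities (B) and the proof built on them.

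\subsection{Organization of the paper}

Section \ref{sec:prelim} lists the quoted facts, and Section \ref{sec:finite} proves (A) and (B). The limit theorem is stated in Section \ref{sec:statement}. It is proved for one variable in Section \ref{sec:one} and in general in Section \ref{sec:general}.

\section{Macdonald and Jack polynomials}\label{sec:prelim}

\subsection{Signatures}

For $\lambda\in\GT_N$, write $|\lambda|=\sum_i\lambda_i$ and $\|\lambda\|=|\lambda^+|+|\lambda^-|$. We identify a partition with its Young diagram. The box $s=(i,j)$ in row $i$ and column $j$ has \textit{content} $c(s)=(j-1)-\theta(i-1)$.

For $\mu\in\GT_{N-1}$, the interlacing relation $\mu\prec\lambda$ means that $\lambda_{i+1}\leq\mu_i\leq\lambda_i$ for all $i<N$. It implies
\begin{equation}\label{eq:interlace}
\mu^\pm\subseteq\lambda^\pm,\qquad \lambda_N\leq|\lambda|-|\mu|\leq\lambda_1.
\end{equation}

\subsection{Macdonald polynomials}

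Let $0<q<1$ and $t=q^\theta$. Write $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ for $0\leq k\leq\infty$. For a partition $\lambda$ with at most $N$ parts, let $P_\lambda$ be the monic Macdonald polynomial in $N$ variables, and put
\[
\langle\lambda\rangle=(q^{\lambda_1}t^{N-1},q^{\lambda_2}t^{N-2},\dots,q^{\lambda_N}).
\]
We need the symmetry \cite[VI, (6.6)]{M}
\begin{equation}\label{eq:symmetry}
\frac{P_\lambda(\langle\nu\rangle)}{P_\lambda(\langle0\rangle)}=\frac{P_\nu(\langle\lambda\rangle)}{P_\nu(\langle0\rangle)},
\end{equation}
in which the denominators are positive, and only for one-row partitions $\nu=(n)$. We also need the generating series \cite[VI, (2.8), (4.9)]{M}
\begin{equation}\label{eq:onerow}
\sum_{n\geq0}g_n(x)\,y^n=\prod_{i=1}^N\frac{(tx_iy;q)_\infty}{(x_iy;q)_\infty},\qquad g_n=\frac{(t;q)_n}{(q;q)_n}P_{(n)},
\end{equation}
which is valid when $|x_iy|<1$ for all $i$.

\subsection{Jack polynomials and random weights}

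As $q\to1$, the coefficients of $P_\lambda$ converge to those of the symmetric polynomial $J_\lambda$, see \cite[VI, Sec. 10]{M}. The rule $J_{\lambda+(1^N)}=x_1\cdots x_N\,J_\lambda$ extends the definition to all signatures. For $N\geq 2$ we have the branching rule (\cite[VI, Secs. 7, 10]{M}, \cite[(2.3)]{OO98})
\begin{equation}\label{eq:branching}
J_\lambda(x_1,\dots,x_N;\theta)=\sum_{\mu\prec\lambda}\psi_{\lambda/\mu}\,x_1^{|\lambda|-|\mu|}J_\mu(x_2,\dots,x_N;\theta),\qquad\psi_{\lambda/\mu}>0.
\end{equation}

By induction, $J_\lambda$ has nonnegative coefficients. Hence there is a finitely supported random vector $(X_1,\dots,X_N)\in\Z^N$, whose law we denote by $\PP_\lambda$, such that
\[
\Phi_\lambda(z_1,\dots,z_m)=\E_\lambda\big[z_1^{X_1}\cdots z_m^{X_m}\big].
\]
This vector is exchangeable because $J_\lambda$ is symmetric. Now choose $\mu\prec\lambda$ at random, with probability $\psi_{\lambda/\mu}J_\mu(1^{N-1};\theta)/J_\lambda(1^N;\theta)$. By \eqref{eq:branching}, we may take $X_1=|\lambda|-|\mu|$, and
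\begin{equation}\label{eq:step}
\Phi_\lambda(z_1,\dots,z_m)=\E_\lambda\big[z_1^{X_1}\,\Phi_\mu(z_2,\dots,z_m)\big].
\end{equation}
In particular $-\lambda_1^-\leq X_1\leq\lambda_1^+$, by \eqref{eq:interlace}.

\section{An identity and two inequalities for Jack characters}\label{sec:finite}

For $\lambda\in\GT_N$, consider the interval $I_\lambda:=[-\theta N-\lambda_1^+,\ \lambda_1^-]$. Expanding \eqref{eq:R} into one factor per box gives
\begin{equation}\label{eq:boxes}
R_\lambda(u)=\prod_{s\in\lambda^+}\Big(1-\frac{\theta}{u+\theta N+c(s)}\Big)\prod_{s\in\lambda^-}\Big(1+\frac{\theta}{u-1-c(s)}\Big).
\end{equation}
There are $\|\lambda\|$ factors, and the pole of each lies in $I_\lambda$.

\subsection{The summation identity}

\begin{thm}\label{thm:identity}
For $\lambda\in\GT_N$ and $u\notin I_\lambda$,
\begin{equation}\label{eq:identity}
\E_\lambda\left[\frac{(u)_{X_1}}{(u+\theta N)_{X_1}}\right]=R_\lambda(u).
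\end{equation}
\end{thm}

\begin{proof}
Both sides are rational functions of $u$ with no poles outside $I_\lambda$, so we may assume that $u$ is large and positive. Suppose first that $\lambda$ is a partition, and expand
\[
\frac{P_\lambda(xt^{N-1},t^{N-2},\dots,1)}{P_\lambda(\langle0\rangle)}=\sum_{k\geq0}p_k(q)\,x^k.
\]
The sum is finite, and $p_k(q)\to\PP_\lambda(X_1=k)$ as $q\to1$. With $\nu=(n)$, the symmetry \eqref{eq:symmetry} reads
\[
g_n(\langle0\rangle)\sum_kp_k(q)\,q^{nk}=g_n(\langle\lambda\rangle).
\]
Multiply by $y^n$, where $y=q^u$, and sum over $n$ using \eqref{eq:onerow}. The product on the left telescopes, and we get
\[
\sum_kp_k(q)\frac{(yq^kt^N;q)_\infty}{(yq^k;q)_\infty}=\prod_{i=1}^N\frac{(yq^{\lambda_i}t^{N-i+1};q)_\infty}{(yq^{\lambda_i}t^{N-i};q)_\infty}.
\]
Dividing by the same equality for $\lambda=0$ leaves only finite products:
\[
\sum_kp_k(q)\frac{(y;q)_k}{(yt^N;q)_k}=\prod_{i=1}^N\frac{(yt^{N-i};q)_{\lambda_i}}{(yt^{N-i+1};q)_{\lambda_i}}.
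\]
Letting $q\to1$ gives \eqref{eq:identity}.

For a general signature, multiply \eqref{eq:identity} by $\Gamma(u)/\Gamma(u+\theta N)$ to put it in the form
\[
\E_\lambda\left[\frac{\Gamma(u+X_1)}{\Gamma(u+X_1+\theta N)}\right]=\prod_{i=1}^N\frac{\Gamma(u+\lambda_i+\theta(N-i))}{\Gamma(u+\lambda_i+\theta(N-i+1))}.
\]
Adding $1$ to every $\lambda_i$ adds $1$ to $X_1$, so on both sides it has the same effect as adding $1$ to $u$. The general case therefore follows from the case of partitions.
\end{proof}

\subsection{The inequalities}

For $\sigma>0$, the function $w\mapsto w/(w+\sigma)$ is positive and increasing on each of the two components of $\R\setminus[-\sigma,0]$. If $k\in\Z$, and $u$ and $u+k$ lie in the same component, it follows that
\begin{equation}\label{eq:elementary}
\frac{(u)_k}{(u+\sigma)_k}\geq\Big(\frac{u}{u+\sigma}\Big)^k.
\end{equation}
Indeed, the left side is the product of the values of this function at $u,\dots,u+k-1$ when $k\geq0$. It is the reciprocal of the product of its values at $u-1,\dots,u+k$ when $k<0$.

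\begin{cor}\label{cor:one}
For $\lambda\in\GT_N$ and $u\in\R\setminus I_\lambda$,
\[
\Phi_\lambda\Big(\frac{u}{u+\theta N}\Big)\leq R_\lambda(u)\leq\exp\Big(\frac{\theta\|\lambda\|}{\dist(u,I_\lambda)}\Big).
\]
\end{cor}

\begin{proof}
Since $-\lambda_1^-\leq X_1\leq\lambda_1^+$, we can apply \eqref{eq:elementary} with $\sigma=\theta N$ and $k=X_1$ inside \eqref{eq:identity}. This gives the first inequality. For the second, each factor of \eqref{eq:boxes} has absolute value at most $1+\theta/\dist(u,I_\lambda)$.
\end{proof}

\begin{thm}\label{thm:two}
For $N\geq2$, $\lambda\in\GT_N$, $u>\lambda_1^-$ and $x>0$,
\[
\Phi_\lambda\Big(x,\frac{u+\theta}{u+\theta N}\Big)\leq R_\lambda(u)\,\Phi_\lambda\Big(x\,\frac{u+\theta}{u}\Big).
\]
\end{thm}

\begin{proof}
Let $\mu\prec\lambda$ and $k=|\lambda|-|\mu|$. The function $h(w)=(u+w)/(u+w+\theta)$ is positive and increasing on $[\lambda_N,\infty)$. Since $\mu$ has length $N-1$, the definition \eqref{eq:R} gives
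\[
\frac{R_\lambda(u)}{R_\mu(u+\theta)}=\frac{(u)_{\lambda_N}}{(u+\theta)_{\lambda_N}}\prod_{i=1}^{N-1}\prod_{j=\mu_i}^{\lambda_i-1}h\big(j+\theta(N-i)\big).
\]
By interlacing, the integers $j$ in the double product are distinct and at least $\lambda_N$. There are $k-\lambda_N$ of them. So the double product is at least $\prod_{j=\lambda_N}^{k-1}h(j)$, and by \eqref{eq:elementary},
\[
\frac{R_\lambda(u)}{R_\mu(u+\theta)}\geq\frac{(u)_k}{(u+\theta)_k}\geq\Big(\frac{u}{u+\theta}\Big)^k.
\]
Corollary \ref{cor:one}, applied to $\mu$ at the point $u+\theta>\mu_1^-$, now yields
\[
\Phi_\mu\Big(\frac{u+\theta}{u+\theta N}\Big)\leq R_\mu(u+\theta)\leq R_\lambda(u)\Big(\frac{u+\theta}{u}\Big)^k.
\]
Multiply by $x^k$ and average over $\mu$, using \eqref{eq:step}.
\end{proof}

\section{Asymptotics of Jack characters: statement of the theorem}\label{sec:statement}

\subsection{The theorem}

In \cite{Cu1}, VK sequences are defined through modified Frobenius coordinates. These differ from the $i$-th row and column lengths by at most $i$, so that definition agrees with \eqref{eq:VK}. The modified Frobenius coordinates of a partition add up to its size, so Fatou's lemma gives $\sum_i(\alpha_i^\pm+\beta_i^\pm)\leq\delta^\pm$. On $\A$, the numbers $1-\alpha_i^\pm(z^{\pm1}-1)/\theta$ have positive real part. Thus the product \eqref{eq:Psi} converges locally uniformly and is holomorphic on $\A$.

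\begin{thm}\label{thm:main}
Let $\theta>0$, let $\{\lambda(N)\}_{N\geq1}$ be a VK sequence, and define $\Psi$ and $\A$ by \eqref{eq:Psi} and \eqref{eq:A}. For every $m\geq1$,
\[
\lim_{N\to\infty}\Phi_{\lambda(N)}(z_1,\dots,z_m)=\prod_{i=1}^m\Psi(z_i)
\]
uniformly on compact subsets of $\A^m$. In particular, the convergence is uniform on the set $\{z\in\C:1-\delta<|z|<1+\delta\}^m$ whenever $0<\delta<\min\{\theta/\alpha_1^+,\ \theta/(\alpha_1^-+\theta)\}$.
\end{thm}

\begin{rem}
The last sentence of the theorem contains \cite[Thm. 4.2]{Cu1}, with $\delta$ independent of $m$. The annulus $\A$ cannot be enlarged: if $\alpha_1^\pm>0$, then $\Psi(z)\to\infty$ as $z^{\pm1}$ increases to $1+\theta/\alpha_1^\pm$.
\end{rem}

\subsection{Outline of the proof}\label{sec:outline}

Fix a VK sequence, and a constant $L\geq\theta$ such that $\lambda^\pm(N)_1\leq LN$ for all $N$. Then $|X_1|\leq LN$ under $\PP_{\lambda(N)}$, and $|c(s)|\leq LN$ for all boxes $s$ of $\lambda^\pm(N)$. Also $\|\lambda(N)\|=O(N)$.

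For each $m$, it suffices to prove two things:
\begin{enumerate}
\item[(i)] the functions $\Phi_{\lambda(N)}$ are bounded on compact subsets of $\A^m$, uniformly in $N$;
\item[(ii)] they converge pointwise to $\prod_i\Psi(z_i)$ on $U^m$, for some nonempty open real interval $U\subset\A$.
\end{enumerate}
Indeed, by (i) and Montel's theorem, every subsequence has a locally uniformly convergent subsequence. Its limit is holomorphic on the connected set $\A^m$, and (ii) identifies it by analytic continuation.

\section{The case of one variable}\label{sec:one}

\subsection{A uniform bound}

We allow slightly smaller signatures in the next lemma, for use in Section \ref{sec:general}.

\begin{lem}\label{lem:bound}
Fix $m\geq1$ and points $0<a<1<b$ of $\A$. There is a constant $C$ such that the following holds for all large $N$. If $\nu\in\GT_n$, $N-m<n\leq N$, and $\nu^\pm\subseteq\lambda^\pm(N)$, then $|\Phi_\nu(z)|\leq C$ for $a\leq|z|\leq b$.
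\end{lem}

\begin{proof}
Since $|z|^k\leq a^k+b^k$ for all $k\in\Z$, it is enough to bound $\Phi_\nu(r)$ for $r\in\{a,b\}$. Write $r=v/(v+\theta)$. The condition $r\in\A$ says that $v\notin[-\theta-\alpha_1^+,\alpha_1^-]$, and this interval is the limit of $N^{-1}I_{\lambda(N)}$. As $I_\nu\subseteq I_{\lambda(N)}$, there is $d>0$ such that $\dist(nv,I_\nu)\geq dN$ for all large $N$ and all $\nu$ as in the statement. Corollary \ref{cor:one} with $u=nv$ gives
\[
\Phi_\nu(r)\leq\exp\big(\theta\|\lambda(N)\|/(dN)\big)=O(1).\qedhere
\]
\end{proof}

\subsection{The limit of the product}

\begin{lem}\label{lem:contents}
For either sign, and any continuous function $g$ on $[-L,L]$,
\[
\lim_{N\to\infty}\frac1N\sum_{s\in\lambda^\pm(N)}g\Big(\frac{c(s)}N\Big)
=\gamma^\pm g(0)+\sum_{i\geq1}\int_0^{\alpha_i^\pm}g(x)\,dx+\sum_{i\geq1}\int_0^{\beta_i^\pm}g(-\theta x)\,dx.
\]
\end{lem}

\begin{proof}
For constant $g$ this is the definition of $\gamma^\pm$, so assume $g(0)=0$. Given $0<\epsilon<L$, choose $K$ with $\alpha_K^\pm<\epsilon$ and $\theta\beta_K^\pm<\epsilon$. The first $K$ rows and the first $K$ columns give Riemann sums, which converge to the terms with $i\leq K$ on the right. At most $K^2$ boxes are counted twice, and they contribute $O(1/N)$.

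Any other box $s=(i,j)$ has $j\leq\lambda^\pm(N)_K$ and $i\leq\lambda^\pm(N)'_K$, so $|c(s)|\leq\epsilon N$ for large $N$. These boxes contribute at most $(\delta^\pm+o(1))\sup_{|x|\leq\epsilon}|g(x)|$ in absolute value. The terms with $i>K$ on the right obey the same bound. Let $\epsilon\to0$.
\end{proof}

\begin{prop}\label{prop:R}
If $u_N/N\to v$ with $v>L$, and $z=v/(v+\theta)$, then $R_{\lambda(N)}(u_N)\to\Psi(z)$.
\end{prop}

\begin{proof}
The product \eqref{eq:boxes} has $O(N)$ factors, each equal to $1+O(1/N)$ uniformly. Taking logarithms,
\[
\ln R_{\lambda(N)}(u_N)=\frac1N\sum_{s\in\lambda^+(N)}g_+\Big(\frac{c(s)}N\Big)+\frac1N\sum_{s\in\lambda^-(N)}g_-\Big(\frac{c(s)}N\Big)+o(1),
\]
where $g_+(x)=-\theta/(v+\theta+x)$ and $g_-(x)=\theta/(v-x)$. In terms of $w_\pm=z^{\pm1}-1$, we have $g_\pm(x)=w_\pm/(1-xw_\pm/\theta)$. Hence
\[
g_\pm(0)=w_\pm,\qquad\int_0^\alpha g_\pm(x)\,dx=-\theta\ln(1-\alpha w_\pm/\theta),\qquad\int_0^\beta g_\pm(-\theta x)\,dx=\ln(1+\beta w_\pm).
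\]
By Lemma \ref{lem:contents}, the limit is the logarithm of \eqref{eq:Psi}.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:m1}
Theorem \ref{thm:main} holds for $m=1$.
\end{prop}

\begin{proof}
Lemma \ref{lem:bound} gives (i). With $a,b$ as in that lemma and $\rho=\max(a,1/b)<1$, it also gives $\PP_{\lambda(N)}(X_1=k)\leq C\rho^{|k|}$ for all $k$ and all large $N$.

Take any $v>L$ so large that $\tau:=1+\theta/(v-L)$ satisfies $\rho\tau<1$, and put $z=v/(v+\theta)$. By Theorem \ref{thm:identity},
\[
R_{\lambda(N)}(Nv)-\Phi_{\lambda(N)}(z)=\sum_{|k|\leq LN}\PP_{\lambda(N)}(X_1=k)\left(\frac{(Nv)_k}{(Nv+\theta N)_k}-z^k\right).
\]
For each fixed $k$, the bracket tends to $0$. For $|k|\leq LN$, each of its two terms is a product of $|k|$ factors lying in $(0,\tau]$. The summand is thus bounded by $C(\rho\tau)^{|k|}$, and the sum tends to $0$ by dominated convergence. Proposition \ref{prop:R} gives $\Phi_{\lambda(N)}(z)\to\Psi(z)$. This holds for all $z<1$ close enough to $1$, which proves (ii).
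\end{proof}

\section{Any number of variables}\label{sec:general}

\subsection{Boundedness}

\begin{lem}\label{lem:boundm}
With $m,a,b,C$ as in Lemma \ref{lem:bound}, we have $|\Phi_{\lambda(N)}(z_1,\dots,z_m)|\leq C^m$ for all large $N$, whenever $a\leq|z_i|\leq b$ for all $i$.
\end{lem}

\begin{proof}
We show by induction on $k\leq m$ that $|\Phi_\nu(z_1,\dots,z_k)|\leq C^k$ for all $\nu\in\GT_n$ with $N-m+k\leq n\leq N$ and $\nu^\pm\subseteq\lambda^\pm(N)$. The case $k=1$ is Lemma \ref{lem:bound}. For $k>1$, the induction hypothesis applies to every $\mu\prec\nu$, by \eqref{eq:interlace}. Then \eqref{eq:step} gives $|\Phi_\nu(z_1,\dots,z_k)|\leq C^{k-1}\Phi_\nu(|z_1|)\leq C^k$.
\end{proof}

\subsection{Pointwise convergence via exchangeability}

Let $U$ be the interval of real numbers $z$ with $L/(L+\theta)<z<1$ and $z^2\in\A$. It is open, nonempty and contained in $\A$.

\begin{prop}\label{prop:pointwise}
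If $z_1,\dots,z_m\in U$, then $\Phi_{\lambda(N)}(z_1,\dots,z_m)\to\prod_{i=1}^m\Psi(z_i)$.
\end{prop}

\begin{proof}
We use induction on $m$, starting from Proposition \ref{prop:m1}. Let $m\geq2$, and write $z=z_m=v/(v+\theta)$ with $v>L$. All variances and covariances refer to $\PP_{\lambda(N)}$.

\textbf{Step 1.} Put $u_N=(N-1)v-\theta$, so that $z=(u_N+\theta)/(u_N+\theta N)$. For large $N$ we have $u_N>LN$, and Theorem \ref{thm:two} gives
\[
\Phi_{\lambda(N)}(z,z)\leq R_{\lambda(N)}(u_N)\,\Phi_{\lambda(N)}\big(z(1+\theta/u_N)\big).
\]
The right side tends to $\Psi(z)^2$, by Proposition \ref{prop:R} and the locally uniform convergence in Proposition \ref{prop:m1}. Since $\Phi_{\lambda(N)}(z)^2$ has the same limit,
\[
\limsup_{N\to\infty}\Cov\big(z^{X_1},z^{X_2}\big)\leq0.
\]

\textbf{Step 2.} Let $n=N-m+1$ and $S=\frac1n\sum_{i=m}^Nz^{X_i}$. By exchangeability,
\[
0\leq\Var(S)\leq\frac1n\,\Phi_{\lambda(N)}(z^2)+\frac{n-1}{n}\Cov\big(z^{X_1},z^{X_2}\big).
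\]
Step 1 and Lemma \ref{lem:bound} imply that $\Var(S)\to0$.

\textbf{Step 3.} Let $Y=z_1^{X_1}\cdots z_{m-1}^{X_{m-1}}$. By exchangeability again,
\[
\Phi_{\lambda(N)}(z_1,\dots,z_m)-\Phi_{\lambda(N)}(z_1,\dots,z_{m-1})\,\Phi_{\lambda(N)}(z_m)=\Cov(Y,S).
\]
The Cauchy-Schwarz inequality gives
\[
\Cov(Y,S)^2\leq\Phi_{\lambda(N)}(z_1^2,\dots,z_{m-1}^2)\,\Var(S),
\]
and this tends to $0$ by Lemma \ref{lem:boundm} and Step 2. The induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Every compact subset of $\A$ lies in a closed annulus $a\leq|z|\leq b$, where $0<a<1<b$ are points of $\A$. So Lemma \ref{lem:boundm} is statement (i) of Section \ref{sec:outline}, and Proposition \ref{prop:pointwise} is statement (ii). This proves uniform convergence on compact subsets of $\A^m$. For $\delta$ as in the theorem, the closed annulus $1-\delta\leq|z|\leq1+\delta$ is a compact subset of $\A$, which gives the last assertion. \hfill$\square$

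\end{document}
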